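\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ML}{\mathcal{M}_\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\dist}{dist}
\title[Singular metrics with small necksizes]{Classification of Singular
Escobar--Yamabe and Yamabe Metrics with Small Necksizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

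\begin{abstract}
In dimensions $n\geq3$, we classify the solutions with small necksizes
of the Escobar--Yamabe equation on the ball and of the Yamabe equation
on the sphere that are singular at $k\geq3$ prescribed points. No
symmetry is assumed, the points are arbitrary, and the necksizes need
not be comparable. These solutions form a $k$-dimensional manifold
with two explicit charts, and they lie in one component of the moduli
space. None of them has an $L^2$ Jacobi field. If small Pohozaev
invariants satisfy the polygon inequalities with a fixed margin, they
are realized by exactly two solutions. One is close to a round metric
centered at a conformal barycenter, and the other is close to a sum of
Green functions. If a polygon inequality fails by a fixed margin, there
is no solution.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n\geq3$, put $a=(n-2)/2$, and let $\Lambda=\{p_1,\dots,p_k\}$ be a
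set of $k\geq3$ points. In the singular Escobar--Yamabe problem,
$\Lambda$ lies on the boundary of the unit ball $B^n$ and
\begin{equation}\tag{E}\label{E}
 \begin{cases}
 \Delta U=0&\text{in }B^n,\\
 \partial_rU+aU=aU^{n/(n-2)}&\text{on }\Sph^{n-1}\setminus\Lambda .
 \end{cases}
\end{equation}
In the singular Yamabe problem, $\Lambda\subset\Sph^n$ and
\begin{equation}\tag{Y}\label{Y}
 -\Delta U+a(a+1)U=a(a+1)U^{(n+2)/(n-2)}
 \quad\text{on }\Sph^n\setminus\Lambda .
\end{equation}
We treat them together. Let $m=n-1$ for \eqref{E} and $m=n$ for
\eqref{Y}, and let $u$ be the restriction of $U$ to $\Sph^m$. The
\emph{moduli space} $\ML$ consists of the positive solutions that are
smooth away from $\Lambda$ and unbounded near each $p_i$, with the
topology of local uniform convergence.

The behavior at a single point is now understood for both equations.
Near $p_i$ a solution approaches a Delaunay solution. For \eqref{Y}
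this is due to Caffarelli, Gidas and Spruck~\cite{CGS}, and it was
refined by Korevaar, Mazzeo, Pacard and Schoen~\cite{KMPS}. For
\eqref{E} it follows from the bounds of Caffarelli, Jin, Sire and
Xiong~\cite{CJXS} and the work of Jin, Liao and Xiong~\cite{JLX} and
Bogo~\cite{BogoI,BogoII}. We write $F_i(u)>0$ for the Pohozaev
invariant at $p_i$, normalized in Section~\ref{s:flux}. It is a
strictly increasing function of the necksize of the Delaunay solution,
and it tends to zero with the necksize. Prescribing
$F=(F_1,\dots,F_k)$ is therefore the same as prescribing the necksizes.

The next question is which solutions exist globally. For \eqref{Y},
Schoen~\cite{Schoen} and Mazzeo and Pacard~\cite{MP} constructed
elements of $\ML$ with small necksizes by two different methods. Ao,
DelaTorre, Gonz\'alez and Wei~\cite{ADGW} gave a construction for the
fractional equation, whose order $1/2$ corresponds to \eqref{E}. See
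\cite{ChenMa,LiZhang} for recent existence results. Mazzeo, Pollack and
Uhlenbeck~\cite{MPU} proved that for \eqref{Y} the space $\ML$ is
locally a real analytic variety, and that it is a $k$-dimensional
manifold near a solution without $L^2$ Jacobi fields. They raised three
questions: whether such fields are absent, especially for Schoen's
solutions; to what extent the Pohozaev invariants are coordinates; and
how $\ML$ behaves as necksizes tend to zero. We answer these questions,
for both equations, on the whole region where all necksizes are small.

We need some notation. For $x\in\R^k_+=(0,\infty)^k$ write
$|x|=\sum x_i$. Let $\Hyp$ be the hyperboloid model of hyperbolic
$(m+1)$-space, and for $y=(y^0,y')\in\Hyp$ let
\[
 B_y(x)=(y^0-y'\cdot x)^{-a},\qquad x\in\Sph^m .
\]
These \emph{bubbles} are the solutions without singularities. Define
\begin{equation}\label{e:Phi}
 \Phi^{\I}_i(\nu)=\nu_i\sum_{l\ne i}\frac{|p_i-p_l|^2}{2}\,\nu_l,
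 \qquad
 \Phi^{\II}_i(\mu)=\mu_i\sum_{l\ne i}
       \Bigl(\frac{|p_i-p_l|}{2}\Bigr)^{-2a}\mu_l .
\end{equation}
The vector $N(\nu)=\sum\nu_i(1,p_i)$ is timelike, with Lorentz length
$\|N\|=|\Phi^\I(\nu)|^{1/2}$. The constant $c_0>0$ below depends only
on $n$ and on the equation.

\subsection*{Main results}

\begin{introtheorem}\label{A}
There is $s_0>0$ such that $\mathcal N=\{u\in\ML:|F(u)|<s_0\}$ is a
$k$-dimensional manifold contained in a single connected component of
$\ML$. It is covered by two charts $\nu\mapsto u^\I(\nu)$ and
$\mu\mapsto u^{\II}(\mu)$, with parameters in $\R^k_+$. Every sequence
in $\ML$ with $|F|\to0$ has a subsequence of one of two types.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $u=u^\I(\nu)$ with $|\nu|\to0$ and $N/\|N\|\to y\in\Hyp$.
Then $u\to B_y$ and
\[
 F_i=(c_0+o(1))\,\Phi^\I_i(\nu)/\|N\| .
\]
\item $u=u^{\II}(\mu)$ with $|\mu|\to0$. Then
\[
 u=(1+o(1))\sum_i\mu_i\Bigl(\frac{|x-p_i|}2\Bigr)^{-2a},\qquad
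 F_i=(c_0+o(1))\,\Phi^{\II}_i(\mu).
\]
\end{enumerate}
The statements about $u$ hold locally uniformly on
$\Sph^m\setminus\Lambda$.
\end{introtheorem}

\noindent\emph{Idea of the proof.}
A solution with small invariants is a sum of separated bubbles, with a
small relative error at every point. There is an infinite chain of
bubbles at each $p_i$, and at most one further bubble. We divide the
nonlinear term among the bubbles in proportion to their powers. Each
bubble then has its own equation, with an error small compared with its
own interactions, however weak these are. Along a chain we replace the
longitudinal balancing equations by the exact conservation of the
Pohozaev invariant, so that errors do not accumulate. The chains are
then determined by their first bubbles and by the additional bubble, if
there is one. The proof is completed in Section~\ref{s:charts}.

\begin{introtheorem}\label{B}
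For every $\eta>0$ there is $s_\eta>0$ with the following property.
Let $F\in\R^k_+$ and $|F|<s_\eta$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\max_iF_i\leq(\frac12-\eta)|F|$, then exactly two elements
of $\ML$ have invariants $F$, one of each type. Near each of them the
invariants are coordinates on $\ML$.
\item If $\max_iF_i\geq(\frac12+\eta)|F|$, then no element of $\ML$
has invariants $F$.
\end{enumerate}
\end{introtheorem}

\noindent\emph{Idea of the proof.}
In logarithmic variables, both maps in \eqref{e:Phi} are gradients of
strictly convex functions. Both are diffeomorphisms onto the cone
defined by the polygon inequalities $F_i<\sum_{l\ne i}F_l$. The
expansions in Theorem~\ref{A} hold with one derivative, and this
transfers the count to $\ML$. See Section~\ref{s:count}.

In type I, the limiting point $y$ is the conformal barycenter
\cite{DE} of the limit of $\sum F_i\delta_{p_i}/|F|$. By uniqueness,
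both solutions in (i) are invariant under every isometry that preserves
$\Lambda$ and $F$.

A \emph{Jacobi field} along $U$ is a solution $\varphi$ of the
linearized problem. We call $U$ \emph{nondegenerate} if
$\varphi/U\to0$ at every point of $\Lambda$ implies $\varphi=0$. By
local elliptic estimates on the ends, this excludes the Jacobi fields
for which $\varphi/U$ is square integrable in the metric defined by $U$.

\begin{introtheorem}\label{C}
If $s_0$ is sufficiently small, every element of $\mathcal N$ is
nondegenerate.
\end{introtheorem}

\noindent\emph{Idea of the proof.}
A decaying Jacobi field does not change the invariants. The variations
of the gaps along a chain are therefore summable, with a small sum.
Since distant bubbles do not move, the first bubble hardly moves
either. This forces the variation of the chart parameters to vanish.
The proof occupies Section~\ref{s:jacobi}.

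These theorems concern small necksizes, with thresholds that depend on
$\Lambda$. They do not describe the rest of $\ML$. Theorem~\ref{B} also
leaves out a narrow region around the faces $F_i=|F|/2$, where the two
families meet. Theorems~\ref{A} and~\ref{C} include that region.

\subsection*{Structure of the paper}

Section~\ref{s:prelim} introduces the integral equation, the uniform
estimates and the Pohozaev invariant. Section~\ref{s:config} studies
the equations for a configuration of bubbles. Section~\ref{s:class}
shows that they account for every solution with small invariants and
proves Theorems~\ref{A} and~\ref{B}. Section~\ref{s:jacobi} treats
Jacobi fields.

\subsection*{Relation to earlier work}

Chains of bubbles and their balancing conditions go back to
Schoen~\cite{Schoen}, and some of his solutions have a central sphere,
as in type I. The solutions of Mazzeo and Pacard are of type II, and
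the equation $F=c_0\Phi^{\II}(\mu)$ is a form of their balancing
condition~\cite[Section~3]{MP}. They take comparable necksizes and
prove nondegeneracy with the points fixed for generic $\Lambda$
\cite[Theorem~2]{MP}. Pollack~\cite{Pollack} proved compactness when the
invariants stay away from zero, and nondegeneracy near the ends of the
moduli space is studied in~\cite[Section~7]{KMPS}. To our knowledge,
what is new here is that the two families exhaust the solutions and lie
in one component, the exact count, and nondegeneracy for every
$\Lambda$ and all ratios of necksizes.

The reduction by orthogonality conditions and the interaction estimates
follow a standard pattern, for which see Bahri~\cite{Bahri}. Inverting
\eqref{e:Phi} is a symmetric matrix scaling problem in the sense of
Sinkhorn~\cite{Sinkhorn}. The number two has a counterpart in the
classification of constant mean curvature triunduloids by
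Gro\ss e-Brauckmann, Kusner and Sullivan~\cite{GKS}, whose methods are
unrelated to ours.

\section{Preliminaries}\label{s:prelim}

We write both problems as one integral equation and collect the facts
about solutions and bubbles that are used later.

\subsection{Notation and the integral equation}

Let $p=(m-a)/a$, which is the exponent in \eqref{E} or \eqref{Y}. Then
\begin{equation}\label{e:exponents}
 a(p+1)=m,\qquad a(p-1)=m-2a\geq1 .
\end{equation}
If the power of $U$ is replaced by a given function $f$, the solution
of either linear problem restricts on $\Sph^m$ to
\[
 Kf(x)=\kappa\int_{\Sph^m}|x-y|^{-2a}f(y)\dd y,\qquad K1=1 .
\]
Every $u\in\ML$ satisfies $u=Ku^p$. Indeed, for \eqref{Y} the function
$U$ is a positive supersolution of the conformal Laplacian off a finite
set. For \eqref{E} the same is true after passing to the hemisphere and
reflecting evenly. The Riesz decomposition gives
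$u=Ku^p+\sum c_i|x-p_i|^{-2a}$ with $c_i\geq0$ and $u^p\in L^1$. Since
$2ap>m$, all $c_i$ vanish. Conversely, a positive solution of $u=Ku^p$
that is locally bounded off $\Lambda$ is smooth there and gives a
solution $U$.

Near $p_i$ write $x=p_i\tanh t+\theta/\cosh t$, where $\theta$ is a
unit vector orthogonal to $p_i$. Fix $t_*$ so that the \emph{ends}
$\{t\geq t_*\}$ are disjoint, and call their complement the
\emph{core}. Let $\lambda$ be a smooth positive function on
$M=\Sph^m\setminus\Lambda$ that equals $1/\cosh t$ on each end. The
round metric divided by $\lambda^2$ has cylindrical ends, and we denote
its volume element by $\dd\omega$. For $v=\lambda^au$ the equation
becomes
\[
 v=\K v^p,\qquad
 \K(x,y)=\kappa\,\lambda(x)^a\lambda(y)^a|x-y|^{-2a},
\]
where the kernel is integrated against $\dd\omega$. On an end,
\begin{equation}\label{e:kernel}
 \K=\kappa\,\bigl(2\cosh(t-t')-2\,\theta\cdot\theta'\bigr)^{-a}.
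\end{equation}

Collapse the core to a point and each end to a ray with coordinate $t$.
Let $D(x,y)$ be the distance in the resulting tree. Then $\K$ is
comparable to $e^{-aD}$ where $D\geq1$, and its integrals over the sets
$\{D(x,\cdot)\leq1\}$ are bounded. It follows that
\begin{equation}\label{e:key}
 \K\bigl(e^{-\gamma D(\cdot,z)}W\bigr)\leq C_\gamma W
 \quad\text{if }\gamma>0\text{ and }W(y)\leq Ce^{aD(x,y)}W(x)
\end{equation}
for all $x,y$. The constant does not depend on $z\in M$.

We use the following known results. For \eqref{Y} see
\cite{CGS,KMPS,Obata}. For \eqref{E} see \cite[Theorem~1.1]{CJXS},
\cite[Theorems~1.1 and~1.4]{JLX}, \cite[Theorems~A and~D]{BogoII} and
\cite{Escobar}.

\begin{theorem}\label{t:known}
A positive solution either extends smoothly across an isolated
singularity, or converges there, in the cylindrical normalization and
with two derivatives, to a translate of a Delaunay solution. Delaunay
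solutions are positive and periodic in $t$, the cylindrical solution
being included. Their Hamiltonian is negative, is strictly decreasing
in the necksize, and tends to zero with the necksize. The positive
solutions without singularities are the bubbles.
\end{theorem}

\subsection{Uniform estimates}

The next lemma is an application of moving spheres in integral form,
as in~\cite{Li}.

\begin{lemma}\label{l:bounds}
There is $C=C(n,\Lambda)$ such that every $u\in\ML$ satisfies $v\leq C$
and $|\nabla\log v|\leq C$ on $M$, and
$|\nabla_\theta\log v|\leq Ce^{-t}$ on the ends.
\end{lemma}

\begin{proof}
Use stereographic coordinates. Let $B$ be a ball whose closure misses
$\Lambda$, and let $u_B$ be the Kelvin transform of $u$ in $\partial B$.
On $B$ we have
\[
 u_B-u=\int_Bk_B(\cdot,y)\,(u_B^p-u^p)(y)\dd y,\qquad
 0<k_B(x,y)\leq\kappa|x-y|^{-2a}.
\]
As $u$ is bounded on $B$, the set $G=\{u>u_B\}\cap B$ satisfies
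\[
 \sup_G(u-u_B)\leq C|G|^{1-2a/m}\sup_G(u-u_B).
\]
Thus $G$ is empty as soon as its measure is small, and this is the case
for small concentric balls. If $G$ is empty, the identity gives $u_B>u$
in $B$, because $u_B$ is unbounded. Then $G$ has small measure for
nearby radii. By continuity in the radius, $u\leq u_B$ in $B$.

Differentiating at $\partial B$ gives $\partial_e\log u\geq-a/r$, where
$e$ is the outward normal and $r$ is the radius. Balls with radius
comparable to the distance from $\Lambda$ give the gradient bound. Near
$p_i$, balls of a fixed radius tangent to a ray from $p_i$ give the
angular bound. Finally, integrating over a unit ball in $v=\K v^p$ and
using the gradient bound gives $v\geq cv^p$.
\end{proof}

By elliptic regularity, every sequence in $\ML$ has a subsequence that
converges smoothly on compact sets. The limit is zero or a positive
solution. The same holds for translates along an end.

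\subsection{The Pohozaev invariant}\label{s:flux}

For functions $f$ and $v$ on $M$ and a section $\{t=s\}$ of the $i$th
end, set
\begin{equation}\label{e:J}
 J(s)=\iint_{t>s>t'}(-\partial_t\K)\,f(t,\theta)f(t',\theta')
      -\frac1{p+1}\int_{t=s}v^{p+1}.
\end{equation}
Here the coordinates at $p_i$ and the kernel \eqref{e:kernel} are used
on the whole sphere. Thus, outside the $i$th end, $f$ is multiplied by
$(\lambda\cosh t)^{-ap}$. The integral converges absolutely for bounded
$f$.

Suppose that $f$ is smooth and bounded and that $v=\K f$. The kernel
$\partial_t\K$ is antisymmetric, so a region does not contribute to
$\int f\,\partial_tv$ over itself. Hence
\begin{equation}\label{e:Jid}
 J(s_2)-J(s_1)=\int_{s_1<t<s_2}(f-v^p)\,\partial_tv\dd\omega .
\end{equation}
For $u\in\ML$ and $f=v^p$, the function $J$ is constant. We define
$F_i(u)$ to be its value.

To compare $J$ with the Hamiltonian, let $V$ solve the linear problem
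with source $f$ on $\R\times\Sph^{n-1}_+$ for \eqref{E}, or on
$\R\times\Sph^{n-1}$ for \eqref{Y}. Put $\gamma=a$ or $\gamma=a(a+1)$,
respectively, and
\[
 Q(s)=\frac12\int_{t=s}\bigl(V_t^2-|\nabla_\theta V|^2-a^2V^2\bigr).
\]
Integration by parts gives $Q'(s)=-\gamma\int_{t=s}f\,\partial_tv$. If
$f$ has compact support, integration from $s$ to $\infty$ and
antisymmetry show that $-Q(s)/\gamma$ is the double integral in
\eqref{e:J}. The general case follows by approximation. The Hamiltonian
$Q+\frac{\gamma}{p+1}\int_{t=s}v^{p+1}$ therefore equals $-\gamma J$.
By Theorem~\ref{t:known}, $F_i$ is positive and increases strictly with
the necksize. Moreover, an isolated singularity with $J=0$ is
removable.

\subsection{Bubbles}

Put $b_y=\lambda^aB_y$, so that $b_y=\K b_y^p$. For a bubble in the
$i$th end we use coordinates $y=(\tau,\xi)\in\R\times\R^m$ in which
\begin{equation}\label{e:bubble}
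 b_y(t,\theta)=2^a\bigl((1+|\xi|^2)e^{t-\tau}+e^{\tau-t}
                    -2\,\theta\cdot\xi\bigr)^{-a}.
\end{equation}
This is the point $(e^{-\tau}\xi,e^{-\tau})$ of the upper half-space
model with $p_i$ at the origin. Define
\[
 K_yf=b_y^{-1}\K(b_y^pf),\qquad
 \langle f,g\rangle_y=\int_Mfg\,b_y^{p+1}\dd\omega .
\]
A conformal map identifies these with $K$ and with the $L^2$ product on
$\Sph^m$. Under this identification, the components of
$Z=\nabla_y\log b_y$ span the spherical harmonics of degree $1$. In the
coordinates above we write them as $Z_\tau$ and $Z_\xi$. Let $\Pi_y$ be
the orthogonal projection onto their span, and set
\[
 A_y=1-pK_y+\Pi_y .
\]

\begin{lemma}\label{l:inverse}
The operator $A_y$ is invertible. The kernel of $A_y^{-1}-1$ is bounded
in absolute value by a fixed multiple of the kernel of $K_y$.
\end{lemma}

\begin{proof}
We may work on $\Sph^m$. The eigenvalues of $K$ decrease strictly with
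the degree, and the eigenvalue in degree $1$ is $1/p$. Thus $A$ is
invertible. The kernel of $L=pK-\Pi$ is bounded by a multiple of the
kernel of $K$, and so is the kernel of each power of $L$. For large $j$
the kernel of $L^j$ is bounded. The claim follows from
$A^{-1}=\sum_{i<2j}L^i+L^jA^{-1}L^j$, since the kernel of $K$ has a
positive lower bound.
\end{proof}

The interaction of two bubbles at hyperbolic distance $d$ is
\[
 \int_Mb_y^p\,b_{y'}\dd\omega
 =\mathcal I(d)=\int_{\Sph^m}(\cosh d-x_1\sinh d)^{-a}\dd x .
\]
This spherical function satisfies
$\mathcal I''+m\coth d\;\mathcal I'+a(m-a)\mathcal I=0$. Consequently,
\begin{equation}\label{e:I}
 \mathcal I''(0)<0,\qquad
 \mathcal I^{(j)}(d)=(c_1+o(1))(-a)^je^{-ad}\quad(d\to\infty)
\end{equation}
for $j=0,1,2$ and a constant $c_1>0$.

\section{Configurations of bubbles}\label{s:config}

We write the equation as a system indexed by bubbles, estimate its
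terms and their derivatives, and solve it by contraction.

\subsection{The system}

A \emph{configuration of type} II consists of points
$y_\alpha=(\tau_\alpha,\xi_\alpha)$ indexed by $\alpha=(i,j)$, where
$1\leq i\leq k$ and $j\geq1$. The coordinates of $y_{ij}$ are those of
the $i$th end. We require
\[
 |\xi_\alpha|\leq1,\qquad \tau_{i1}\geq T,\qquad
 \ell_{ij}:=\tau_{i,j+1}-\tau_{ij}\geq T .
\]
A \emph{configuration of type} I has one more point $y_0$, which lies
in the ball of a fixed radius $r$ about the origin of $\Hyp$. Constants
may depend on $n$, $\Lambda$ and $r$. The symbol $o(1)$ refers to
$T\to\infty$ and is uniform in all other variables, including $\alpha$.

Choose $x_\alpha\in M$ with $t(x_\alpha)=\tau_\alpha$ in the
corresponding end, and choose $x_0$ in the core. Write $b_\alpha$,
$K_\alpha$ and so on for the objects attached to $y_\alpha$, and put
\[
 \rho_\alpha=D(\cdot,x_\alpha),\quad
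 S=\sum_\beta b_\beta,\quad
 \chi_\alpha=1-\frac{b_\alpha}S,\quad
 q_\alpha=\sum_{\beta\ne\alpha}e^{-aD(x_\alpha,x_\beta)} .
\]
The function $b_\alpha$ is comparable to $e^{-a\rho_\alpha}$. The
triangle inequality gives $q_\alpha\leq Ce^{-aT}$ and
\begin{equation}\label{e:chi}
 S-b_\alpha\leq Cq_\alpha e^{a\rho_\alpha},\qquad
 cq_\alpha\leq\chi_\alpha\leq Cq_\alpha e^{2a\rho_\alpha}.
\end{equation}
The weight $W_\alpha=b_\alpha\chi_\alpha^{3/4}$ is comparable to
$b_\alpha^{1/4}\min\{b_\alpha,S-b_\alpha\}^{3/4}$, so it is admissible
in \eqref{e:key}. For continuous functions define
\[
 \|\psi\|_\alpha=T\sup_M|\psi|\,\chi_\alpha^{-3/4}.
\]
Since $b_\alpha^{p-1}\leq Ce^{-\rho_\alpha}$, Lemma~\ref{l:inverse} and
\eqref{e:key} show that $K_\alpha$ and $A_\alpha^{-1}$ are uniformly
bounded in this norm.

A \emph{state} is a configuration together with functions $\psi_\alpha$
satisfying $\|\psi_\alpha\|_\alpha\leq1$. It determines
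\begin{equation}\label{e:vR}
 v=\sum_\beta b_\beta(1+\psi_\beta),\qquad
 R=\frac{v^p}{\sum_\beta b_\beta^p},\qquad
 H_\alpha=R-1-p\psi_\alpha .
\end{equation}

For $\alpha=(i,j)$ with $j\geq2$ we introduce a multiplier. Let
$h_\alpha$ be a fixed cutoff in $t-\tau_\alpha$, supported in $(-1,1)$,
times the combination of the components of $Z$ for which
\[
 \langle h_\alpha,Z_\tau\rangle_\alpha=1,\qquad
 \langle h_\alpha,Z_\xi\rangle_\alpha=0 .
\]
Set $c_\alpha=-\langle H_\alpha,Z_\tau\rangle_\alpha$. For the remaining
indices the term $c_\alpha h_\alpha$ is zero. Let
\[
 f=v^p+\sum_\alpha c_\alpha h_\alpha b_\alpha^p ,
\]
and let $J_{ij}$ be \eqref{e:J} at $s=\tau_{ij}+\ell_{ij}/2$. Our system
is
\begin{align}
 &\psi_\alpha=A_\alpha^{-1}K_\alpha(H_\alpha+c_\alpha h_\alpha)
     &&\text{for all }\alpha,\label{S1}\\
 &\langle H_\alpha,Z_\xi\rangle_\alpha=0
     &&\text{for }\alpha\ne0,\label{S2}\\
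 &\langle H_{i1},Z_\tau\rangle_{i1}=0,\qquad J_{ij}=J_{i1}
     &&\text{for all }i,j,\label{S3}\\
 &\langle H_0,Z\rangle_0=0&&\text{in type I}.\label{S4}
\end{align}

\begin{lemma}\label{l:equiv}
For large $T$, a state satisfies \eqref{S1}--\eqref{S4} if and only if
\begin{equation}\label{e:true}
 \psi_\alpha=K_\alpha(R-1),\qquad\Pi_\alpha\psi_\alpha=0
 \qquad\text{for all }\alpha .
\end{equation}
In this case $u=\lambda^{-a}v$ belongs to $\ML$ and $F_i(u)=J_{ij}$.
\end{lemma}

\begin{proof}
Assume the system. Then $\Pi_\alpha(H_\alpha+c_\alpha h_\alpha)=0$.
Applying $\Pi_\alpha A_\alpha$ to \eqref{S1} gives
$\Pi_\alpha\psi_\alpha=0$, and hence
$\psi_\alpha=K_\alpha(R-1+c_\alpha h_\alpha)$. Multiplying by $b_\alpha$
and summing gives $v=\K f$. In particular, $v$ is smooth. By
\eqref{e:Jid}, for $\alpha=(i,j)$ with $j\geq2$,
\[
 0=J_{ij}-J_{i,j-1}
  =c_\alpha\int h_\alpha b_\alpha^p\,\partial_tv\dd\omega
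  =-c_\alpha(1+o(1)).
\]
In the last step we integrate by parts and use $v=b_\alpha+o(1)$ on the
support of $h_\alpha$, together with
$\partial_tb_\alpha=-b_\alpha Z_\tau$. Thus $c_\alpha=0$, which gives
\eqref{e:true} and $v=\K v^p$. The function $u$ is unbounded near each
$p_i$ because $v$ is close to a bubble at each $x_{ij}$.

Conversely, \eqref{e:true} gives $A_\alpha\psi_\alpha=K_\alpha H_\alpha$
and $\Pi_\alpha H_\alpha=0$. It also gives $v=\K v^p$, so the $J_{ij}$
are independent of $j$.
\end{proof}

\subsection{Estimates}

A change in one gap translates all subsequent bubbles. To differentiate
the system, we compare functions after pulling them back by a map of
$M$. This map is the identity on $\{t\leq t_*+1\}$, preserves $\theta$,
is piecewise affine in $t$, and sends the numbers $\tau_\alpha$ of a
reference configuration to the new ones. Near a given state, the states
then form a subset of a Banach space of bounded sequences. Its
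variables are $y_0$, $\tau_{i1}$, $\ell_\alpha$, $\xi_\alpha$ and
$\psi_\alpha$. The norms $\|\cdot\|_\alpha$ stay uniformly equivalent
when the first four variables change by bounded amounts.

Let $\delta$ denote a derivative in this space. Put
\[
 e_\alpha=|\delta\ell_\alpha|+|\delta\xi_\alpha|
             +\|\delta\psi_\alpha\|_\alpha\qquad(\alpha\ne0),
\]
adding $|\delta\tau_{i1}|$ when $\alpha=(i,1)$, and put
$e_0=|\delta y_0|+\|\delta\psi_0\|_0$. Regard the indices as the
vertices of a graph. Consecutive indices of a chain are adjacent, and
the indices $(i,1)$ and $0$ are all adjacent to one another. Let
$|\alpha-\beta|$ be the graph distance, and set
\[
 E_\alpha=\sum_\beta4^{-|\alpha-\beta|}e_\beta .
\]
A function $X$ of the state is \emph{negligible at $\alpha$} if
$|X|=o(1)$ and $|\delta X|\leq o(1)E_\alpha$.

Write $\mu_i=e^{-a\tau_{i1}}$ and
\[
 Q_i=\mu_iB_{y_0}(p_i)\ \text{ in type I},\qquad
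 Q_i=\Phi^{\II}_i(\mu)\ \text{ in type II}.
\]
For $\alpha=(i,j)$ put
\[
 q_\alpha^+=e^{-a\ell_\alpha}(1+|\xi_\alpha|^2)^{-a},\qquad
 q_{i1}^-=Q_i,\qquad q_{ij}^-=q_{i,j-1}^+\quad(j\geq2).
\]
Then $q_\alpha$ is comparable to $q_\alpha^++q_\alpha^-$, and $q_0$ is
comparable to $|\mu|$. Let $c_0=4^aa/\kappa$.

\begin{lemma}\label{l:est}
The following quantities are negligible at $\alpha$, the first in the
norm $\|\cdot\|_\alpha$ and the last at $\alpha=0$:
\begin{gather}
 A_\alpha^{-1}K_\alpha(H_\alpha+c_\alpha h_\alpha),\label{n1}\\
 \frac{\langle H_\alpha,Z_\tau\rangle_\alpha
            -ac_1(q_\alpha^+-q_\alpha^-)}{q_\alpha^++q_\alpha^-},
            \label{n2}\\
 \frac{\langle H_\alpha,Z_\xi\rangle_\alpha
     +2ac_1q_\alpha^+\xi_\alpha/(1+|\xi_\alpha|^2)}
      {q_\alpha^++q_\alpha^-},\label{n3}\\
 \log\frac{J_\alpha}{c_0\,q_\alpha^+},\label{n4}\\
 \frac1{|\mu|}\Bigl(\langle H_0,Z\rangle_0
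         -c_1\nabla_{y_0}\sum_i\mu_iB_{y_0}(p_i)\Bigr).\label{n5}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Variation of the bubbles and of the kernel.}
Let $\alpha(x)$ be an index that minimizes $\rho_\beta(x)$. The path in
the tree from $x$ to $x_\beta$ passes at least $|\alpha(x)-\beta|-1$
other points $x_\gamma$, and these are at least $T/2$ apart. Hence
\begin{equation}\label{e:graph}
 \rho_\beta(x)\geq\rho_{\alpha(x)}(x)
      +\tfrac T2\bigl(|\alpha(x)-\beta|-1\bigr).
\end{equation}
By \eqref{e:bubble}, $|\delta\log b_\beta(x)|$ is bounded by a multiple
of the sum of the $e_\gamma$ over the indices along this path and
adjacent to it. This sum is at most
$C4^{|\alpha(x)-\beta|}E_{\alpha(x)}$. Each additional bubble on the
path gains a factor $e^{-aT/2}$ in the size of $b_\beta(x)$, which
absorbs the powers of $4$. Moreover,
$16^{|\alpha-\alpha(x)|}\leq Ce^{\rho_\alpha(x)/4}$ by \eqref{e:graph}.
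Writing $\rho=\rho_\alpha$, we obtain
\begin{equation}\label{e:db}
 \begin{gathered}
 |\delta\log b_\alpha|\leq Ce^{\rho/4}E_\alpha,\\
 \sum_{\beta\ne\alpha}\bigl(|\delta b_\beta|
        +Tb_\beta|\delta\psi_\beta|\bigr)
 \leq Ce^{\rho/4}E_\alpha\,(S-b_\alpha).
 \end{gathered}
\end{equation}

We also have
\begin{equation}\label{e:dK}
 \Bigl|\delta\log\frac{\K(x,y)\,b_\alpha(y)^p\dd\omega(y)}
                       {b_\alpha(x)}\Bigr|
 \leq Ce^{\rho(y)/4}E_\alpha .
\end{equation}
To see this, let $X(t)\partial_t$ be the velocity of the maps used in
the pullback. It is piecewise affine. On an end,
$|\partial_t\log\K|\leq a\coth(|t-t'|/2)$, and this derivative is
multiplied by $X(t)-X(t')$. Thus the diagonal causes no difficulty.
Along the path from $x_\alpha$ to $y$ the bound follows as in
\eqref{e:db}. When $x$ leaves that path, the leading terms $\pm aX(x)$
in $\delta\log\K(x,y)$ and $\delta\log b_\alpha(x)$ cancel. What remains
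of them is exponentially small in the distance from $x$ to the path.
This proves \eqref{e:dK}. In the same way, $|Z|\leq C$ and
$|\delta Z|\leq CE_\alpha$.

\medskip\noindent\emph{Pointwise bounds.}
With $\vartheta_\beta=b_\beta/S$ we have
\[
 R=\Bigl(\sum_\beta\vartheta_\beta(1+\psi_\beta)\Bigr)^p
      \Big/\sum_\beta\vartheta_\beta^p .
\]
The denominator has a positive lower bound by \eqref{e:graph}. Put
$\sigma=1/(4a)$, so that $\sigma\leq\min\{1/2,p-1\}$. Expand at
$\vartheta_\alpha=1$ and $\psi_\alpha=0$, using
$\sum_{\beta\ne\alpha}\vartheta_\beta=\chi_\alpha$ and
$\psi_\alpha^2\leq\chi_\alpha^{3/2}$. The result is
\[
 H_\alpha=p\sum_{\beta\ne\alpha}\vartheta_\beta(1+\psi_\beta)
            +O(\chi_\alpha^{1+\sigma}).
\]
Since $|\psi_\beta|\leq1/T$, it follows that
\begin{equation}\label{e:H}
 \begin{gathered}
 |H_\alpha|\leq C\chi_\alpha,\\
 |b_\alpha H_\alpha-p(S-b_\alpha)|
     \leq C(T^{-1}+\chi_\alpha^\sigma)(S-b_\alpha).
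 \end{gathered}
\end{equation}
Differentiating the formula for $R$ multiplies each power of
$\vartheta_\beta$ by $\delta\log\vartheta_\beta$, or replaces one factor
$\psi_\beta$ by $\delta\psi_\beta$. By \eqref{e:db}, the variations of
the two expressions in \eqref{e:H} satisfy the same bounds with the
additional factor $e^{\rho/4}E_\alpha$. We include the factor
$e^{\rho/4}$ in the integrals below, so that they estimate both the
quantities and their variations.

\medskip\noindent\emph{The projections.}
By \eqref{e:exponents} and \eqref{e:chi},
\begin{align*}
 &\int_Mb_\alpha^p\,(T^{-1}+\chi_\alpha^\sigma)(S-b_\alpha)
          e^{\rho/4}\dd\omega\\
 &\qquad\leq Cq_\alpha\int_Me^{-3\rho/4}
          (T^{-1}+q_\alpha^\sigma e^{\rho/2})\dd\omega=o(q_\alpha).
\end{align*}
After division by $q_\alpha$, we may therefore replace
$\langle H_\alpha,Z\rangle_\alpha$ by
\[
 p\int_Mb_\alpha^pZ\,(S-b_\alpha)\dd\omega
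 =\sum_{\beta\ne\alpha}\nabla_{y_\alpha}
          \mathcal I\bigl(\dist(y_\alpha,y_\beta)\bigr).
\]
Write $d$ for the distance between two centers. The formula for
$\cosh d$ gives, up to relative errors $o(1)$ with two derivatives,
\[
 e^{-ad}=
 \begin{cases}
 q_{ij}^+&\text{for }y_{ij},\,y_{i,j+1},\\
 \mu_iB_{y_0}(p_i)&\text{for }y_{i1},\,y_0,\\
 \mu_i\mu_l(|p_i-p_l|/2)^{-2a}&\text{for }y_{i1},\,y_{l1}.
 \end{cases}
\]
If the path from $x_\alpha$ to $x_\beta$ passes other bubbles, the term
with index $\beta$ gains a factor $Ce^{-aT/2}$ for each of them.
Together with \eqref{e:I}, this proves the claims for \eqref{n2},
\eqref{n3} and \eqref{n5}. It also gives $|c_\alpha|\leq Cq_\alpha$ and
$|\delta c_\alpha|\leq Cq_\alpha E_\alpha$.

\medskip\noindent\emph{The equation for $\psi_\alpha$.}
By \eqref{e:chi}, the term $c_\alpha h_\alpha$ satisfies the first bound
in \eqref{e:H}. Since $\chi_\alpha^{1/4}\leq\chi_\alpha^{\sigma/2}$,
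\begin{equation}\label{e:gain}
 b_\alpha^p\chi_\alpha e^{\rho/4}
 \leq Cq_\alpha^{\sigma/2}e^{-\rho/2}\,W_\alpha .
\end{equation}
By \eqref{e:key} and \eqref{e:dK}, the function
$K_\alpha(H_\alpha+c_\alpha h_\alpha)$ has norm at most
$CTq_\alpha^{\sigma/2}=o(1)$, and its variation has norm $o(1)E_\alpha$.
The same inequalities bound the operator $\delta A_\alpha$ by
$CE_\alpha$. As $A_\alpha^{-1}$ is bounded, \eqref{n1} is negligible.

\medskip\noindent\emph{The Pohozaev integral.}
Let $\alpha=(i,j)$ and $\alpha'=(i,j+1)$. We have
$|f|\leq C\sum b_\beta^p$. The integral over $\{t=s\}$ in \eqref{e:J} is
$O(e^{-m\ell_\alpha/2})$. The part of the double integral with
$t-t'\leq1$ is $O(e^{-ap\ell_\alpha})$. Both are $o(q_\alpha^+)$, and so
are their variations after division by $E_\alpha$. On the remaining
part,
\[
 -\partial_t\K=a\kappa\,e^{-a(t-t')}\bigl(1+O(e^{-(t-t')})\bigr).
\]
Since $ap-a\geq1$, the points at distance more than $L$ from
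$x_{\alpha'}$, in the variable $t$, or from $x_\alpha$, in the variable
$t'$, contribute at most $(Ce^{-L/2}+o(1))q_\alpha^+$. This remains true
with the factors from \eqref{e:db}. Within distance $L$, the quotients
$f/b_{\alpha'}^p$ and $f/b_\alpha^p$ differ from $1$ by negligible
quantities. Letting $T$ and then $L$ tend to infinity, we find that
$J_\alpha$ agrees, up to $q_\alpha^+$ times a negligible quantity, with
\[
 a\kappa\int b_{\alpha'}^p\,e^{-at}\int b_\alpha^p\,e^{at'} .
\]
These integrals are taken over the cylinder. Letting $t\to\mp\infty$ in
$b=\K b^p$ shows that they equal $2^ae^{-a\tau_{\alpha'}}/\kappa$ and
$2^ae^{a\tau_\alpha}(1+|\xi_\alpha|^2)^{-a}/\kappa$. The expression is
thus $c_0q_\alpha^+$, which proves the claim for \eqref{n4}.
\end{proof}

Second derivatives are bounded by the same computations, so the system
is of class $C^1$.

\subsection{Solution of the system}

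The \emph{parameters} of a configuration are
$\mathbf p=(\tau_{11},\dots,\tau_{k1})$ in type II, with $y_0$ added in
type I. Write
\[
 \ell_{ij}=-a^{-1}\log Q_i+\zeta_{ij}.
\]

\begin{proposition}\label{p:reduction}
Let $T$ be large and suppose that $\tau_{i1}\geq2T$ for all $i$. Then
\eqref{S1}--\eqref{S3} have exactly one solution with parameters
$\mathbf p$ and with $|\xi_\alpha|,|\zeta_\alpha|\leq1/10$. It is a
$C^1$ function of $\mathbf p$. The quantities
\[
 \xi_\alpha,\qquad\zeta_\alpha,\qquad\log\frac{J_{i1}}{c_0Q_i},
\]
and \eqref{n5} in type I, are $o(1)$ together with their derivatives in
$\mathbf p$.
\end{proposition}

\begin{proof}
In this range all gaps are at least $T$, and $q_\alpha^+$ and
$q_\alpha^-$ are comparable to $Q_i$. By \eqref{n2} and \eqref{n4}, the
equations \eqref{S3} express $\log(q_{ij}^+/Q_i)$ as a sum of quantities
negligible at $(i,j)$ or at $(i,1)$. With \eqref{n1} and \eqref{n3}, the
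system takes the form
\[
 \psi_\alpha=o(1),\qquad\xi_\alpha=o(1),\qquad
 \zeta_\alpha=-\log(1+|\xi_\alpha|^2)+o(1).
\]
Each error term has derivative $o(1)$ with respect to the supremum norm,
since $E_\alpha\leq C\sup_\beta e_\beta$. The right-hand sides define a
contraction of the stated set. The implicit function theorem gives the
dependence on $\mathbf p$. A variation of $\mathbf p$ with $\zeta$ fixed
changes each gap by $O(|\delta\mathbf p|)$, so the derivatives of the
fixed point are $o(1)$. The remaining assertions follow from
Lemma~\ref{l:est}.
\end{proof}

By uniqueness, the solution does not depend on the choice of $T$ or
$r$. The next lemma recovers the centers from the function $v$.

\begin{lemma}\label{l:centers}
Consider a sequence of configurations $(\tilde y_\alpha)$ with
$T\to\infty$ and $|\tilde\xi_\alpha|\leq1/2$, and of positive functions
$v\leq C\tilde S$. Assume that $v/\tilde b_\alpha\to1$ on
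$\{\rho_\alpha\leq L\}$ for each $L$, uniformly in $\alpha$. Define $R$
by the second formula in \eqref{e:vR}. Then the equations
\begin{equation}\label{e:centers}
 \langle R-1,Z\rangle_\alpha=0\qquad\text{for all }\alpha
\end{equation}
have a unique solution $(y_\alpha)$ within a small fixed distance of
$(\tilde y_\alpha)$, and $\sup\dist(y_\alpha,\tilde y_\alpha)\to0$.
Their linearization is invertible on bounded sequences and on sequences
that tend to zero.
\end{lemma}

\begin{proof}
Here $v$ is fixed and no pullback is used. The integrand in
\eqref{e:centers} and its derivative in $y_\alpha$ are bounded by
$Cb_\alpha^{p+1}$. Since $\int b_y^p\,\nabla_yb_y=0$, dominated
convergence shows that the left-hand side equals
\[
 \nabla_{y_\alpha}\mathcal I\bigl(\dist(y_\alpha,\tilde y_\alpha)\bigr)
 +o(1)
\]
with one derivative in $y_\alpha$. For $\beta\ne\alpha$, its derivative
in $y_\beta$ is at most
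$C\int b_\alpha^{p+1}\vartheta_\beta^p=o(1)4^{-|\alpha-\beta|}$, by
\eqref{e:graph}. The leading term has a nondegenerate zero at
$\tilde y_\alpha$ by \eqref{e:I}. The contraction principle gives the
solution, and a Neumann series inverts the linearization on both spaces.
\end{proof}

For a solution of the full system, \eqref{e:centers} follows from
\eqref{e:true}. Two configurations of the same type that give the same
$v$ have nearby centers, because the centers locate the peaks of $v$.
Lemma~\ref{l:centers} therefore shows that $v$ determines the parameters
within each type.

\section{Solutions with small invariants}\label{s:class}

We first show that the system describes every solution with small
invariants. We then solve the remaining equation \eqref{S4} and count
the solutions.

\subsection{Decomposition into bubbles}

\begin{proposition}\label{p:decomposition}
Take a sequence in $\ML$ with $|F|\to0$. After passing to a subsequence,
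either $u\to B_y$ for some $y\in\Hyp$, or $u\to0$. All but finitely many
terms are given by Proposition~\ref{p:reduction}, with $T\to\infty$. In
the first case they have type I, satisfy \eqref{S4}, and have
$y_0\to y$. In the second case they have type II.
\end{proposition}

\begin{proof}
\emph{Location of the bubbles.}
By Lemma~\ref{l:bounds}, we may assume that $v\to v_\infty$ on compact
sets. The integral \eqref{e:J} passes to the limit, so all invariants of
the limit vanish. By Section~\ref{s:flux} and Theorem~\ref{t:known},
$v_\infty$ is zero or a bubble $b_y$. The same argument applies to
translates along an end, by amounts tending to infinity. By the angular
estimate in Lemma~\ref{l:bounds}, such a limit is zero or
$\cosh^{-a}(t-\tau)$.

Choose $\bar t\to\infty$ so slowly that $v-v_\infty\to0$ uniformly on
$\{t\leq2\bar t\}$. On each end fix $\theta$, and list the local maxima
of $v(\cdot,\theta)$ in $\{t>\bar t\}$ at which $v>1/2$. Call them
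$\tilde\tau_{i1}<\tilde\tau_{i2}<\cdots$. Put $\tilde\xi_{ij}=0$, and put
$\tilde y_0=y$ if $v_\infty=b_y$. The classification of the limits has
three consequences. The separation $T$ tends to infinity. The quotient
$v/\tilde b_\alpha$ tends to $1$ on $\{\rho_\alpha\leq L\}$, uniformly in
$\alpha$. Finally, for each $\eps>0$ there is $L$ such that, eventually,
$v\leq\eps$ at every point with $\min_\alpha\rho_\alpha\geq L$.

Each list is infinite. Otherwise the Delaunay solution at that end would
be at most $\eps$ everywhere. This is impossible for small $\eps$, since
a bounded positive solution on the cylinder satisfies
$\sup v\leq C(\sup v)^p$.

\medskip\noindent\emph{A pointwise bound.}
Fix $\gamma\in(a/p,a)$ and put $S_\gamma=\sum e^{-\gamma\rho_\alpha}$.
Then $\K S_\gamma\leq CS_\gamma$, and $\K$ is bounded on $L^\infty(M)$.
Separating the points within distance $L$ of some $x_\alpha$ gives
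\[
 v\leq C_LS_\gamma+\eps^{p-1}\K v .
\]
For a small fixed $\eps$, iteration yields $v\leq CS_\gamma$. The sum
$S_\gamma$ is comparable to its largest term, so
$v^p\leq C\sum e^{-\gamma p\rho_\alpha}$. Since $\gamma p>a$,
\eqref{e:key} now gives $v=\K v^p\leq C\tilde S$.

\medskip\noindent\emph{The corrections.}
Choose the centers by Lemma~\ref{l:centers}, and define
$\psi_\alpha=K_\alpha(R-1)$. Then $v=\sum b_\alpha(1+\psi_\alpha)$ and
\eqref{e:true} holds. The function $R$ is bounded and tends to $1$ on
$\{\rho_\alpha\leq L\}$ for each $L$. By \eqref{e:key},
$\sup_\alpha\sup_M|\psi_\alpha|\to0$. The expansion of $R$ therefore
gives
\[
 |H_\alpha|\leq C\chi_\alpha+o(1)|\psi_\alpha| .
\]
The norm $\|\psi_\alpha\|_\alpha$ is finite because
$\chi_\alpha\geq cq_\alpha$. From
$\psi_\alpha=A_\alpha^{-1}K_\alpha H_\alpha$ and \eqref{e:gain},
\[
 \|\psi_\alpha\|_\alpha\leq CTq_\alpha^{\sigma/2}
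       +o(1)\|\psi_\alpha\|_\alpha .
\]
Thus we have a state, and it solves the system by Lemma~\ref{l:equiv}.
We know that $\xi_\alpha\to0$ uniformly. By \eqref{n2} at $(i,1)$ and by
\eqref{n4}, $q_{ij}^+/Q_i\to1$ uniformly, and hence $\zeta_\alpha\to0$.
After decreasing $T$, the uniqueness in Proposition~\ref{p:reduction}
applies.
\end{proof}

\subsection{The two charts}\label{s:charts}

\begin{proof}[Proof of Theorem~\ref{A}]
\emph{Type II.} There is no equation \eqref{S4}. For some $\mu_*>0$,
Proposition~\ref{p:reduction} and Lemma~\ref{l:equiv} define a continuous
injective family $u^{\II}(\mu)$ on $(0,\mu_*)^k$. As $|\mu|\to0$,
\begin{equation}\label{e:FII}
 \log F_i=\log\bigl(c_0\Phi_i^{\II}(\mu)\bigr)+o(1),
\end{equation}
with one derivative in $\log\mu$. On compact sets $v=(1+o(1))S$, and the
first bubbles dominate $S$. This gives the stated expansion of $u$.

\medskip\noindent\emph{Type I.} Replace the variables $\mu_i$ by
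\[
 \nu_i=\mu_iB_{y_0}(p_i)^{1+1/a}.
\]
Let $y\cdot N=y^0N^0-y'\cdot N'$, so that
$B_y(p_i)^{-1/a}=y\cdot(1,p_i)$. By \eqref{n5}, equation \eqref{S4}
becomes
\begin{equation}\label{e:center}
 \nabla_{y_0}\bigl(y_0\cdot N(\nu)\bigr)=o(|\nu|),
\end{equation}
with one derivative in $(y_0,\log\nu)$. The gradient is taken with $\nu$
fixed. Now
\[
 y\cdot N=\|N\|\cosh\dist(y,N/\|N\|)
\]
is strictly convex in $y$. If $y_0$ is bounded and solves
\eqref{e:center}, the component of $N$ tangent to $\Hyp$ at $y_0$ is
$o(|\nu|)$, so $N/\|N\|$ is close to $y_0$. Conversely, fix $r$ and
consider the convex cone
\[
 \{\nu\in\R^k_+:\ |\nu|<\cosh(r-1)\,\|N(\nu)\|\},
\]
on which $N/\|N\|$ lies within distance $r-1$ of the origin. For small
$\nu$ in this cone, \eqref{e:center} has a unique solution in the ball of
radius $r$. It equals $N/\|N\|+o(1)$, with one derivative in $\log\nu$.
This defines the continuous injective family $u^\I(\nu)$, and the
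definitions for different $r$ agree. Since
$Q_i=\nu_i\,y_0\cdot(1,p_i)$, we obtain
\begin{equation}\label{e:FI}
 \log F_i=\log\bigl(c_0\Phi_i^\I(\nu)/\|N\|\bigr)+o(1),
\end{equation}
again with one derivative. With Proposition~\ref{p:decomposition}, this
proves the assertion about sequences.

\medskip\noindent\emph{The manifold structure.}
Fix a point $z$ in the core. By Proposition~\ref{p:decomposition}, there
is $\eps>0$ such that every solution with $|F|<\eps$ and $u(z)<2\eps$
equals $u^{\II}(\mu)$ with $\max\mu_i\leq\mu_*/2$. The limits of
solutions with $|F|\to0$ and $u(z)\geq\eps$ form a compact set of
bubbles. Take $r$ so that their centers lie within distance $r-3$ of the
origin. For small $s_0$, every $u\in\mathcal N$ with $u(z)>\eps$ then
equals $u^\I(\nu)$, with $|\nu|$ small and $N/\|N\|$ within distance
$r-2$ of the origin.

The sets $\mathcal N\cap\{u(z)<2\eps\}$ and $\mathcal N\cap\{u(z)>\eps\}$
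are open and cover $\mathcal N$. On each of them the parameter is
continuous. Indeed, along a convergent sequence the $F_i$ stay bounded
below, so \eqref{e:FII} and \eqref{e:FI} keep the parameters in a compact
subset of their domain, and injectivity identifies the limit. Thus both
sets are homeomorphic to open subsets of $\R^k$.

Both families have convex parameter domains, so it remains to show that
they meet. Fix $\mu_1=\mu_*/2$ and let the other $\mu_i$ tend to zero.
Then $|F(u^{\II}(\mu))|\to0$, while $u^{\II}(\mu)(z)$ has a positive
lower bound depending only on $\mu_*$. We may have chosen $\eps$ smaller
than this bound. These solutions then belong to the family of type I as
well.
\end{proof}

Since $v=(1+o(1))S$, its minimum between consecutive bubbles is
$(2^{a+1}+o(1))e^{-a\ell_\alpha/2}$. Hence $F_i$ is asymptotic to a
constant times the square of the necksize.

\subsection{The number of solutions}\label{s:count}

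Let $\mathcal P=\{F\in\R^k_+:\max F_i<|F|/2\}$, and let $\mathcal P_\eta$
be the subset where $\max F_i\leq(\frac12-\eta)|F|$.

\begin{lemma}\label{l:scaling}
Let $\Phi_i(x)=x_i\sum_{l\ne i}A_{il}x_l$, where $A_{il}=A_{li}>0$ and
$k\geq3$. Then $\Phi$ is a diffeomorphism from $\R^k_+$ onto
$\mathcal P$. On $\Phi^{-1}(\mathcal P_\eta)$, the three largest
coordinates of $x$ are comparable, and the differential of $\log\Phi$
with respect to $\log x$ has a uniformly bounded inverse.
\end{lemma}

\begin{proof}
In the variables $w=\log x$, the map $\Phi$ is the gradient of
\[
 \Psi(w)=\sum_{i<l}A_{il}e^{w_i+w_l}.
\]
Let $\mathbf e_i$ be the standard basis. The vectors
$\mathbf e_i+\mathbf e_l$ span $\R^k$, so $\Psi$ has a positive definite
Hessian. The interior of the cone they generate is $\mathcal P$, because
they are the vertices of the polytope $\{0\leq F_i\leq1,\ |F|=2\}$. Thus
$\Phi$ takes values in $\mathcal P$. Every $F\in\mathcal P$ is a positive
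combination of all these vectors, so $\Psi(w)-F\cdot w$ is proper and has
a unique critical point.

Order the coordinates so that $x_1\geq x_2\geq\cdots$. On
$\Phi^{-1}(\mathcal P_\eta)$,
\[
 c\eta\,x_1x_2\leq2\eta|\Phi|\leq|\Phi|-2\Phi_1\leq Cx_2x_3 ,
\]
so $x_3\geq c\eta x_1$. The logarithmic differential is the identity plus
the matrix with entries $A_{il}x_l/\sum_{l'\ne i}A_{il'}x_{l'}$ for
$l\ne i$. It extends continuously to the compact set where $x\geq0$,
$x_1=1$ and $x_3\geq c\eta$. There it is block triangular. The block of
the zero coordinates is the identity. The block of the positive
coordinates, of which there are at least three, is invertible by the
first paragraph. Compactness gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
It suffices to consider a sequence of vectors with $|F|\to0$. The
expansions \eqref{e:FII} and \eqref{e:FI} can be written as
\begin{equation}\label{e:both}
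 \log\frac{F_i}{c_0}=\log\Phi_i^{\II}(\mu)+o(1),\qquad
 \log\frac{F_i|F|}{c_0^2}=\log\Phi_i^\I(\nu)+o(1).
\end{equation}
Both maps take values in $\mathcal P$. By Theorem~\ref{A}, every sequence
of solutions with $|F|\to0$ satisfies $\max F_i\leq(\frac12+o(1))|F|$.
This proves (ii).

Now let $F\in\mathcal P_\eta$. By Lemma~\ref{l:scaling}, the equations
\eqref{e:both} without their error terms have unique solutions $\bar\mu$
and $\bar\nu$. They tend to zero, and $\|N(\bar\nu)\|\geq c_\eta|\bar\nu|$.
Thus they lie in the domains of the two families, for an $r$ depending on
$\eta$. The logarithmic differentials at these points have bounded
inverses. The second logarithmic derivatives of $\Phi$ are bounded
everywhere, and the errors are $o(1)$ in $C^1$. The inverse function
theorem therefore gives exactly one solution of each equation in a
logarithmic ball of fixed radius about $\bar\mu$ or $\bar\nu$. It also
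shows that $F$ is a local coordinate system there. The two resulting
solutions are different, since one tends to zero and the other stays
near a compact set of bubbles.

Finally, consider any sequence of solutions with invariants $F$. A
subsequence has type I or II. By \eqref{e:both}, the logarithm of the
image of its parameter under $\Phi$ differs by $o(1)$ from that of
$\bar\nu$ or $\bar\mu$. The segment joining these logarithms corresponds
to points of $\mathcal P_{\eta/2}$. By Lemma~\ref{l:scaling}, the
parameter lies in the ball just considered. Hence the solution is one of
the two already found.
\end{proof}

\section{Jacobi fields}\label{s:jacobi}

We convert a decaying Jacobi field into a solution of the linearized
system and then use the local form of the estimates in
Lemma~\ref{l:est}.

\begin{proof}[Proof of Theorem~\ref{C}]
Consider a sequence of solutions with $|F|\to0$, decomposed as in
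Proposition~\ref{p:decomposition}. Fix a late term, and let $\varphi$ be
a Jacobi field with $\varphi/U\to0$ at $\Lambda$. We use the same letter
for its restriction to $M$ multiplied by $\lambda^a$.

For this fixed solution, $v$ lies between positive constants. Thus
$\varphi$ tends to zero on the ends and has bounded derivatives. Moreover,
\[
 \varphi=\K(pv^{p-1}\varphi).
\]
Indeed, the difference of the two sides corresponds to a solution of the
homogeneous linear problem that is $O(|x-p_i|^{-a})$ at each $p_i$. Such
singularities are removable, so the difference is zero.

\medskip\noindent\emph{The linearized system.}
Put $v_\eps=v+\eps\varphi$. By Lemma~\ref{l:centers} and the implicit
function theorem, \eqref{e:centers} determines centers $y_\alpha(\eps)$
for $v_\eps$. Their derivatives at $\eps=0$ tend to zero along the
chains. Define $\psi_\alpha(\eps)=K_\alpha(R-1)$, using $v_\eps$ and
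these centers. Then $\Pi_\alpha\psi_\alpha(\eps)=0$ and
\[
 \sum_\alpha b_\alpha(1+\psi_\alpha(\eps))
 =\K v_\eps^p=v_\eps+O(\eps^2).
\]
Hence \eqref{e:true} and the system hold up to $O(\eps^2)$. This curve of
states is differentiable after the pullback, because $v$ and $\varphi$
have bounded derivatives and the $q_\alpha$ have a positive lower bound
for the fixed solution. Its tangent $\delta$ is a bounded solution of the
linearized system. In particular, $\delta J_{ij}$ is independent of $j$.
It tends to zero as $j\to\infty$, since $\varphi$ decays and $J(s)$ is
constant at $\eps=0$. We conclude that
\begin{equation}\label{e:decay}
 \delta J_{ij}=0,\qquad\lim_{j\to\infty}\delta\tau_{ij}=0 .
\end{equation}

\medskip\noindent\emph{Summability along the chains.}
Let $e'_\alpha$ be $e_\alpha$ without the terms $|\delta\tau_{i1}|$ and
$|\delta y_0|$. We have $\xi_\alpha=o(1)$, and $q_\alpha^+$ is comparable
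to $q_\alpha^-$. The estimates for \eqref{n1}, \eqref{n3} and \eqref{n4},
together with \eqref{e:decay}, give
\[
 e'_\alpha\leq o(1)\sum_\beta4^{-|\alpha-\beta|}e'_\beta
      +o(1)\,4^{-|\alpha-(1,1)|}\,|\delta\mathbf p| .
\]
The matrix on the right has norm $o(1)$ on both $\ell^\infty$ and
$\ell^1$. Since $(e'_\alpha)$ is bounded, iteration yields
\begin{equation}\label{e:sum}
 \sum_\alpha e'_\alpha\leq o(1)|\delta\mathbf p| .
\end{equation}
By \eqref{e:decay},
\begin{equation}\label{e:tau}
 |\delta\tau_{i1}|=\Bigl|\sum_j\delta\ell_{ij}\Bigr|
      \leq o(1)|\delta\mathbf p| .
\end{equation}

\medskip\noindent\emph{Conclusion.}
In type II, \eqref{e:tau} gives $\delta\mathbf p=0$. In type I, linearize
the first equation in \eqref{S3}. By \eqref{n2} and \eqref{e:sum},
$\delta\log Q_i=o(1)|\delta\mathbf p|$. Since $Q_i=\mu_iB_{y_0}(p_i)$,
\eqref{e:tau} gives the same bound for $\delta\log B_{y_0}(p_i)$, and
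hence for $\delta\log\nu_i$. Now linearize \eqref{e:center}. The Hessian
of $y\cdot N$ is at least $\|N\|\geq c|\nu|$, so
\[
 |\delta y_0|\leq C|\delta\log\nu|+o(1)|\delta\mathbf p|
             =o(1)|\delta\mathbf p| .
\]
With \eqref{e:tau}, this again gives $\delta\mathbf p=0$. In both types,
\eqref{e:sum} shows that the whole tangent vector vanishes. Therefore
$\varphi=0$.
\end{proof}

For \eqref{Y}, Theorem~\ref{C} and \cite[Corollary~5.5]{MPU} show in
addition that $\mathcal N$ is a real analytic manifold.

\end{document}
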